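\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Bas}{\mathcal B}
\newcommand{\Das}{\mathcal D}
\newcommand{\bn}{\operatorname{bn}}
\newcommand{\ch}{\operatorname{ch}}

\title{A short proof that the basis number is logarithmic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knauer proved that every multigraph on $n\ge2$ vertices has a cycle basis in which each edge is used $O(\log n)$ times. We give a short proof from first principles, with the explicit bound $6\log_2 n$. In a simple graph it suffices to take a basis that minimizes $\sum_e 2^{\ch(e)}$, where $\ch(e)$ counts the basis cycles through $e$. The proof uses no probability, no linear programming duality and no rounding. The method also shortens the proof of the corresponding bound for regular matroids.
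\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The \emph{cycle space} $\Z(G)\subseteq\F_2^E$ of a finite multigraph $G=(V,E)$ consists of the edge sets in which all degrees are even, and its bases are the \emph{cycle bases} of $G$. The \emph{charge} of an edge $e$ in a family $\Bas$ of edge sets is
\[
\ch_{\Bas}(e):=\bigl|\{C\in\Bas:e\in C\}\bigr|,
\]
and the largest charge is the \emph{congestion} of $\Bas$. Schmeichel~\cite{Schmeichel} defined the \emph{basis number} $\bn(G)$ as the least congestion of a cycle basis. By a theorem of Mac Lane~\cite{MacLane}, the graphs with $\bn(G)\le2$ are the planar ones. All logarithms below have base $2$.

Freedman and Hastings~\cite{FH} showed that $\bn(G)=O(\log^2n)$ for graphs on $n$ vertices. A logarithmic bound was asked for by Bazargani et al.~\cite{Bazargani}, conjectured by Miraftab, Morin and Yuditsky~\cite{MMY}, and proved by Knauer~\cite[Theorem~1.1]{Knauer}. Cubic graphs of logarithmic girth show that its order cannot be improved. The purpose of this note is to give a simpler proof of Knauer's theorem, which also supplies a small constant.

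\begin{theorem}\label{thm:main}
If $G$ is a finite multigraph on $n\ge2$ vertices, then $\bn(G)\le6\log n$.
\end{theorem}

As in~\cite{Knauer}, bounds in terms of the cycle rank $\beta(G):=\dim\Z(G)$ and of the genus follow.

\begin{theorem}\label{thm:rank-genus}
Let $G$ be a finite multigraph. If $G$ has cycle rank $\beta\ge1$, then $\bn(G)\le6\log(2\beta)$. If $G$ has Euler genus $g\ge1$, then $\bn(G)\le6\log(2g)+2$.
\end{theorem}

\subsection*{The simplification}
Knauer's proof starts from a theorem of Rizzi~\cite{Rizzi}: for each weighting of the edges, some cycle basis has weighted average charge $O(\log n)$. The minimax theorem then gives a random basis with small expected charges, and the concentration theorem for swap rounding of Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ} turns it into a single good basis. Two variants are known. Cambie observed that the random basis can be taken from~\cite{FH} instead; see~\cite[Remark~3.2]{Knauer}. Long, Pettie and Saranurak~\cite[Section~4]{LPS} construct it by multiplicative weights and then derandomize the rounding. All three arguments build a distribution on bases and then round it.

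We omit both of these stages. Choose a basis $\Bas$ that minimizes
\begin{equation}\label{eq:potential}
\Phi(\Bas):=\sum_{e\in E}2^{\ch_{\Bas}(e)},
\end{equation}
and use the terms of this sum as edge weights. Since no single exchange lowers $\Phi$, the weight of $\Bas$ is at most twice that of any other basis. So, by Rizzi's bound, its weighted average charge is $O(\log n)$. For these particular weights, the average is within $\log|E|$ of the maximum.

The complete proof, including that of Rizzi's bound, is in Sections~\ref{sec:ingredients} and~\ref{sec:main}. It relies on nothing beyond elementary linear algebra.

The closest earlier argument is that of~\cite{LPS}, where the multilinear extension of the same function $\Phi$ decides which swaps to make during the rounding. What we add is that minimality of $\Phi$ bounds the congestion by itself, with no distribution to start from. Exponential costs are a standard tool in load balancing~\cite{AAFPW}, and our use of local optimality is in the spirit of the analysis of low-degree spanning trees by F\"urer and Raghavachari~\cite{FR}.

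\subsection*{Regular matroids}
The cycle space $\Z(M)$ of a binary matroid $M$ is the span of its circuits over $\F_2$, and $\bn(M)$ is the least congestion of a basis made of circuits. Our exchange argument applies to every such space. In Section~\ref{sec:regular} we use it to reprove~\cite[Theorems~1.4--1.6]{Knauer} in the following form.

\begin{theorem}\label{thm:regular}
If $M$ is a regular matroid on $m\ge2$ elements, then $\bn(M)\le17\log m$. Moreover, $\bn(M)\le34\log d$ if $d:=\dim\Z(M)\ge2$, and $\bn(M)\le34\log r+1$ if $M$ has rank $r\ge2$.
\end{theorem}

This extension still depends on Seymour's decomposition theorem. However, we only need to look at one leaf of the decomposition, and the priority lemma and centroid recursion of~\cite{Knauer} are not required.

\section{Weights and two elementary ingredients}\label{sec:ingredients}

A loop is a cycle of length one and adds two to the degree of its vertex. Two parallel edges form a cycle of length two. A \emph{weighting} of a finite set $E$ is a function $w:E\to\mathbb R_{>0}$. For $C\subseteq E$ let $w(C):=\sum_{e\in C}w(e)$. The \emph{weight} of a family $\Bas$ of subsets of $E$ is
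\begin{equation}\label{eq:double-count}
w(\Bas):=\sum_{C\in\Bas}w(C)=\sum_{e\in E}\ch_{\Bas}(e)\,w(e).
\end{equation}

Both lemmas of this section are known, as are their proofs. The first is due to Rizzi~\cite{Rizzi}; see also~\cite[Theorem~4.4]{Survey}.

\begin{lemma}[Rizzi]\label{lem:light}
Let $n\ge2$, and let $G=(V,E)$ be a multigraph on at most $n$ vertices. For every weighting $w$ of $E$ there is a cycle basis of weight at most $(2\log n)\,w(E)$.
\end{lemma}

\begin{proof}
Fix $n$ and use induction on $|V|+|E|$, the case $E=\varnothing$ being trivial. A vertex of degree at most one can be deleted. A vertex of degree two that carries no loop can be suppressed: its two edges are replaced by one edge, possibly a loop, with the sum of their weights. Both operations preserve the cycle space and the weights of its members, and neither increases $w(E)$. So assume that $G$ has a loop or has minimum degree at least three.

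Then $G$ has a cycle $D$ of length at most $2k$, where $k:=\lfloor\log n\rfloor\ge1$. Otherwise the paths of length at most $k$ from a fixed vertex would have distinct ends, and there would be at least $1+3(2^k-1)\ge2^{k+1}>n$ of them. Let $f$ be a heaviest edge of $D$, so that $w(D)\le(2\log n)\,w(f)$. By induction, $G-f$ has a cycle basis of weight at most $(2\log n)(w(E)-w(f))$. Adding $D$ to it gives the required cycle basis of $G$.
\end{proof}

The second is the vector space case of Brualdi's exchange theorem~\cite{Brualdi}.

\begin{lemma}[Exchange]\label{lem:exchange}
Any two bases of a $d$-dimensional vector space can be numbered $C_1,\ldots,C_d$ and $D_1,\ldots,D_d$ so that, for each $i$, replacing the single vector $C_i$ by $D_i$ in the first basis gives a basis.
\end{lemma}

\begin{proof}
Write $D_j=\sum_ia_{ij}C_i$. As $\det(a_{ij})\ne0$, some term in the expansion of this determinant is nonzero. Renumber the $D_j$ so that this term is the diagonal one. Then $a_{ii}\ne0$, so $D_i$ is not in the span of $\{C_j:j\ne i\}$.
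\end{proof}

\section{From a minimal potential to low congestion}\label{sec:main}

We identify vectors of $\F_2^E$ with subsets of $E$, and define $\Phi$ by~\eqref{eq:potential} for every family of subsets.

\begin{proposition}\label{prop:potential}
Let $\Z$ be a subspace of $\F_2^E$, where $m:=|E|\ge2$, and let $L\ge0$. Suppose that for every weighting $w$ some basis of $\Z$ has weight at most $L\,w(E)$. Then a basis $\Bas$ of $\Z$ that minimizes $\Phi$ has congestion at most $2L+\log m$.
\end{proposition}

\begin{proof}
Put $w(e):=2^{\ch_{\Bas}(e)}$ and take a basis $\Das$ with $w(\Das)\le L\,w(E)$. Number $\Bas=\{C_1,\ldots,C_d\}$ and $\Das=\{D_1,\ldots,D_d\}$ as in Lemma~\ref{lem:exchange}.

Removing $C_i$ from $\Bas$ halves the terms of $\Phi$ indexed by $C_i$, so it lowers $\Phi$ by $w(C_i)/2$. Inserting $D_i$ afterwards doubles the terms indexed by $D_i$, so it raises $\Phi$ by at most $w(D_i)$. The result is a basis, and hence $w(C_i)\le2w(D_i)$ by minimality. Summing over $i$ and using~\eqref{eq:double-count}, we get
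\[
\sum_{e\in E}\ch_{\Bas}(e)\,2^{\ch_{\Bas}(e)}=w(\Bas)\le2w(\Das)\le2L\sum_{e\in E}2^{\ch_{\Bas}(e)}.
\]
In terms of $x_e:=\ch_{\Bas}(e)-2L$, this reads
\[
\sum_{e\in E}x_e2^{x_e}\le0.
\]
Since $x2^x\ge-1$ for every real $x$, none of these $m$ terms exceeds $m$. But $x_e>\log m\ge1$ would give $x_e2^{x_e}>m$. Thus $x_e\le\log m$ for every $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be the underlying simple graph of $G$. It has fewer than $n^2/2$ edges, so Lemma~\ref{lem:light} and Proposition~\ref{prop:potential} give it a cycle basis of congestion at most
\[
4\log n+\log(n^2/2)=6\log n-1.
\]
(If $H$ has fewer than two edges, take the empty basis.) To this basis add each loop of $G$ and, for each parallel class $e_1,\ldots,e_t$ with $e_1\in E(H)$, the cycles $\{e_1,e_2\},\ldots,\{e_{t-1},e_t\}$. This restores the missing edges one at a time, each with one cycle through it, so the result is a cycle basis of $G$. The charges on $H$ grow by at most one, and every other edge has charge at most two.
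\end{proof}

\begin{remark}\label{rem:circuits}
A basis minimizing $\Phi$ consists of minimal nonempty members of $\Z$, that is, of cycles in a graph and of circuits in a matroid. Indeed, a basis element that is a disjoint union of two nonempty members of $\Z$ can be exchanged for one of them, and this lowers $\Phi$.
\end{remark}

\begin{remark}\label{rem:algorithm}
The proof also gives a deterministic polynomial-time construction of a cycle basis of congestion $O(\log n)$, a result first obtained in~\cite{LPS}. Let $\Bas$ be any basis of congestion greater than $2L+2+\log m$, and define $w$ and $\Das$ as above. The last step of the proof of Proposition~\ref{prop:potential}, with $L+1$ in place of $L$, shows that $w(\Bas)>(2L+2)\Phi(\Bas)$. Hence $\sum_i\bigl(w(C_i)/2-w(D_i)\bigr)>\Phi(\Bas)$, and one of the $d$ exchanges multiplies $\Phi$ by less than $1-1/d$. As $m\le\Phi\le m2^d$, this can be repeated at most $d^2$ times. For a graph, the proof of Lemma~\ref{lem:light} finds each $\Das$ in polynomial time.
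\end{remark}

\section{Consequences for cycle rank and genus}\label{sec:rank-genus}

We repeat the deductions of~\cite[Section~4]{Knauer} to record the constants.

\begin{proof}[Proof of Theorem~\ref{thm:rank-genus}]
Delete and suppress vertices as in the proof of Lemma~\ref{lem:light} for as long as possible. This preserves both the basis number and the cycle rank. Discard the components that consist of a single loop, which have basis number one. In the remaining graph $H$ all degrees are at least three, so $\beta\ge|E(H)|-|V(H)|\ge|V(H)|/2$. After padding $H$ with isolated vertices, Theorem~\ref{thm:main} applies with $n=2\beta$.

For the second bound we may treat the components separately. A connected graph has a cellular embedding in a surface of minimum Euler genus~\cite[Section~3.4]{MT}. Lehner and Miraftab~\cite[Lemma~7]{LM} proved that a connected graph $G$ with a cellular embedding in a surface of Euler genus $g$ has a subgraph $H$ with $\beta(H)=g$ and $\bn(G)\le\bn(H)+2$. Apply the first bound to $H$, or use $\bn(H)=0$ if $H$ is a forest.
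\end{proof}

\section{The extension to regular matroids}\label{sec:regular}

By Proposition~\ref{prop:potential}, it is enough to extend Lemma~\ref{lem:light}. Call a matroid \emph{basic} if it is graphic, cographic or a copy of $R_{10}$. The proper restrictions of $R_{10}$ are graphic, so restrictions of basic matroids are basic. We use Seymour's theorem~\cite{Seymour} in the following form, obtained by splitting off a leaf of the unordered decomposition tree; see~\cite[Lemma~3.7]{GV}, and~\cite[Theorem~6]{AF} for the $3$-connected case.

\begin{theorem}[Seymour]\label{thm:seymour}
A regular matroid $M$ that is not basic is a $k$-sum, for some $k\in\{1,2,3\}$, of a basic matroid $N$ and a binary matroid $N'$.
\end{theorem}

We need only the following parts of the definition of a $k$-sum. For $k=1,2,3$ respectively, the set $S:=E(N)\cap E(N')$ is empty, a singleton, or a three-element circuit of both summands. The set $X:=E(N)\setminus S$ has at least $2^{k-1}$ elements. Finally, $E(M)=(E(N)\cup E(N'))\setminus S$ and
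\[
\Z(M)=\{C+C':C\in\Z(N),\ C'\in\Z(N'),\ C\cap S=C'\cap S\}.
\]
If $M$ is itself basic and nonempty, we set $N:=M$, $X:=E(M)$, $S:=\varnothing$ and $k:=1$. In either case put
\[
U:=\Z(N|X)\subseteq\Z(M),\qquad T:=\{C\cap X:C\in\Z(M)\}\supseteq U.
\]
We have $\dim\Z(N)\le\dim U+|S|$. Moreover, $T$ lies in the image of $\Z(N)$ under the linear map $C\mapsto C\cap X$, whose kernel contains $S$ when $k=3$. Therefore
\begin{equation}\label{eq:codim}
\dim T-\dim U\le k-1\le2.
\end{equation}

\begin{lemma}\label{lem:light-regular}
Let $m\ge2$, and let $M$ be a regular matroid on a set $E$ of at most $m$ elements. For every weighting $w$ of $E$, the space $\Z(M)$ has a basis of weight at most $(8\log m)\,w(E)$.
\end{lemma}

\begin{proof}
It suffices to find a spanning family of at most this weight. Fix $m$ and use induction on $|E|$, the case $E=\varnothing$ being trivial. An element in no member of $\Z(M)$ can be deleted. If two elements lie in exactly the same members of $\Z(M)$, we can contract one and add its weight to the other. So assume that the coordinates are distinct nonzero linear forms on $\Z(M)$.

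Take $N,X,k,U,T$ as above. The coordinates in $X$ give at least $2^{k-1}$ distinct nonzero linear forms on $T$. Thus $\dim T\ge k$, and $U\ne0$ by~\eqref{eq:codim}. Let $Y\ne\varnothing$ be the union of the members of $U$, so that $U=\Z(N|Y)$ and $|Y|\le m$.

The space $U$ is spanned by a family of weight at most $(2\log m)\,w(Y)$. If $N|Y$ is graphic, it comes from a connected graph with a cycle, which has at most $|Y|$ vertices, and Lemma~\ref{lem:light} applies. If it is cographic, the cuts around single vertices span $U$ and use each element at most twice. If it is $R_{10}$, any basis will do, as $\dim U=5<2\log10$.

By~\eqref{eq:codim} there are $A_1,A_2\in T$ with $T=U+\langle A_1,A_2\rangle$. This remains true if we add independent uniformly random members of $U$ to $A_1$ and $A_2$, and each element of $Y$ then avoids both sets with probability $1/4$. So we can choose $A_1,A_2$ such that $P:=Y\setminus(A_1\cup A_2)$ satisfies $w(P)\ge w(Y)/4>0$.

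Every member of $\Z(M)$ agrees on $P$ with a member of $U$, and hence $\Z(M)=U+\Z(M\setminus P)$. Applying the induction hypothesis to $M\setminus P$, we obtain a spanning family of weight at most
\[
(2\log m)\,w(Y)+(8\log m)\bigl(w(E)-w(P)\bigr)\le(8\log m)\,w(E).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Lemma~\ref{lem:light-regular}, Proposition~\ref{prop:potential} and Remark~\ref{rem:circuits} give $\bn(M)\le16\log m+\log m$.

The other two bounds follow as in~\cite{Knauer} from Heller's theorem~\cite{Heller} that a simple regular matroid of rank $s\ge1$ has at most $\binom{s+1}2\le s^2$ elements. The two reductions at the start of the preceding proof preserve $\bn(M)$ and $d$. They end with a matroid whose dual is simple of rank $d$, so $\bn(M)\le17\log(d^2)$. Likewise, the simplification of $M$ has basis number at most $17\log(r^2)$. Restoring loops and parallel elements as in the proof of Theorem~\ref{thm:main} gives $\bn(M)\le34\log r+1$.
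\end{proof}

\end{document}
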